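\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Maximizers for the hyperbolic paraboloid: a short proof]{A short proof of the existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bruce, Oliveira e Silva, and Stovall that maximizing sequences for the nonendpoint $L^p\to L^q$ extension inequalities on the hyperbolic paraboloid in $\R^3$ are precompact modulo symmetries. The proof needs neither bilinear restriction estimates nor the $L^2$ profile decomposition.
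\end{abstract}
\maketitle


\section{Introduction}

Let $\Sigma\subset\R^3$ be the hyperbolic paraboloid, parametrized by
\[
\Phi(\xi):=(\xi_1\xi_2,\xi_1,\xi_2),\qquad \xi\in\R^2.
\]
Its Fourier extension operator acts on integrable functions by
\begin{equation}\label{E:extn}
\fE f(z):=\int_{\R^2}e^{iz\cdot\Phi(\xi)}f(\xi)\,d\xi,\qquad z=(t,x)\in\R^{1+2}.
\end{equation}
The restriction problem for $\Sigma$ asks whether
\begin{equation}\label{E:est}
\|\fE f\|_{L^{2p'}(\R^{1+2})}\leq C_p\|f\|_{L^p(\R^2)}
\end{equation}
holds throughout the range $1\leq p<3$. For $p=2$ this is a theorem of Strichartz \cite{St77}. Stovall \cite{St19} obtained the first cases with $p>2$, starting from the bilinear estimates of Lee \cite{Le06} and Vargas \cite{Va05}. Her method and the estimates of Guo--Liu--Xi \cite{GLX26} together cover $p<\frac{11}4$; a fuller history is in \cite[\S1]{BOS26}.

This note concerns the functions which attain, or nearly attain, the best constant
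\[
{\bf A}_p:=\sup_{\|f\|_p=1}\|\fE f\|_{2p'}.
\]

\subsection{Main result}
We give a new proof of the following theorem of Bruce, Oliveira e Silva, and Stovall \cite[Theorem 1.1]{BOS26}.

\begin{theorem}\label{T:main}
Let $1<p<p_0<3$, and suppose that $\fE$ is bounded from $L^{p_0}(\R^2)$ to $L^{2p_0'}(\R^{1+2})$. If $\|f_n\|_p=1$ and $\|\fE f_n\|_{2p'}\to{\bf A}_p$, then there are a subsequence $\{f_{n_k}\}$ and symmetries $S_k$ such that $S_kf_{n_k}$ converges in $L^p(\R^2)$ to a function $f$ with $\|f\|_p=1$ and $\|\fE f\|_{2p'}={\bf A}_p$. In particular, maximizers exist.
\end{theorem}

\noindent As in \cite{BOS26}, a symmetry is a composition of dilations, frequency translations, and modulations; see \S\ref{S:sym}.

\subsection{Previous work}
For $p=2$, Rogers--Vargas \cite{RV06} refined the Strichartz inequality for $\Sigma$, and Dodson--Marzuola--Pausader--Spirn \cite{DMPS18} proved the associated profile decomposition. Such decompositions (see \cite{MV98,KV13} for the elliptic case) yield maximizers by a convexity argument, as in Shao \cite{Sh09}.

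For $p\neq2$, subtracting the weak limit from a sequence can increase its $L^p$ norm, which obstructs the usual extraction of profiles. Stovall \cite{St20} overcame this on the elliptic paraboloid by first localizing near-maximizers in frequency and then applying the $L^2$ profile decomposition to their truncations. Her scheme has been adapted to the moment curve \cite{BS23}, the sphere \cite{FS22}, the cone \cite{NOST23}, and fractional surfaces \cite{DLY24}.

The proof in \cite{BOS26}, which is the only earlier proof of Theorem \ref{T:main} that we know of, also follows this scheme. It has three stages.
\begin{itemize}
\item A refined $L^p\to L^{2p'}$ inequality is deduced from a sharpened Hunt--Marcinkiewicz theorem and the main technical results of \cite{St19}.
\item Near-maximizers are localized to one rectangle, using the estimates of \cite{Le06,Va05} and a Whitney decomposition.
\item The $L^2$ profile decomposition of \cite{DMPS18} is transferred to truncated $L^p$ sequences as in \cite{St20}, and the truncation is then removed.
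\end{itemize}

\subsection{What's new?}
We use none of the results in this list. Three observations replace them.

First, all the geometry can be done in $L^4$, whatever the value of $p$. If $\langle\fE f,g\rangle$ is large, then so is the contribution of one level set of $f$ and one level set of $g$, and after a dilation these two pieces are bounded in every Lebesgue space.

Second, the $L^4$ estimate that we need, Proposition \ref{P:tile}, has a one-page proof by Plancherel's theorem and changes of variables. The difficulty peculiar to $\Sigma$, that rectangles of all aspect ratios compete, is resolved by the fact that the two largest distances among three points on a line are comparable.

Third, we state the inverse theorem, Proposition \ref{P:inverse}, for the dual function $g$ instead of $f$. This lets us find each new profile by testing against the original sequence, so the $L^p$ norms of the remainders do not enter the estimates. All the symmetries are then handled in a single induction, with no preliminary localization of the sequence.

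\subsection{Two final remarks}

\begin{remark}
Apart from the value of its exponent, Proposition \ref{P:tile} follows from \cite{RV06} or \cite{DMPS18}; compare also \cite[Lemma 3.3]{BOS26}. Our contribution there is the proof. Refinements of this kind originate in work of Bourgain and of Moyua--Vargas--Vega \cite{MVV99}. Bounding an $L^4$ norm by counting parallelograms through their sides is familiar from discrete restriction theory \cite{RS18,HK24}.
\end{remark}

\begin{remark}
Several other steps adapt known arguments, which we give in full. Lemma \ref{L:range} is the usual proof of off-diagonal Marcinkiewicz interpolation, and plays the role of \cite[Lemma 3.4]{BOS26}. The proof of Proposition \ref{P:inverse} ends with the $TT^*$ argument of Tomas \cite{To75}. The combination of local smoothing with the Br\'ezis--Lieb lemma comes from Killip--Vi\c{s}an \cite{KV13}. Lemma \ref{L:bessel} extends Stovall's interpolation argument \cite[Lemma 4.3]{St20} from modulations to the whole symmetry group.
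\end{remark}

\subsection{Outline}
The facts we need about symmetries are collected in \S\ref{S:sym}. We prove the $L^4$ estimate in \S\ref{S:freq} and the inverse theorem in \S\ref{S:space}. In \S\ref{S:profiles} we extract profiles and deduce Theorem \ref{T:main}.

\subsection{Terminology}
We fix $p$ and $p_0$ as in Theorem \ref{T:main}, and set
\[
q:=2p',\qquad \tilde p:=\max\{p,p'\}.
\]
Since $p<3$, we have $\tilde p<q$. Constants implicit in $\lesssim$ may depend on $p$, $p_0$, ${\bf A}_{p_0}$, and any parameters shown as subscripts. A \emph{tile} is an axis-parallel rectangle in $\R^2$, not necessarily dyadic, and $B$ is the unit ball of $\R^3$. Adjoints refer to the pairing $\langle f,g\rangle=\int f\bar g$. Sets and functions are taken to be Borel.

Besides Plancherel's theorem, we quote three classical results.
\begin{itemize}
\item \emph{Riesz--Thorin} (for mixed norms, \cite{BP61}). If a linear map $L^{r_i}\to\ell^{a_i}(L^{b_i})$ has norm at most $M_i$ for $i=0,1$, then its norm is at most $M_0^{1-\theta}M_1^\theta$ when the reciprocals of the three exponents are averaged with weights $1-\theta$ and $\theta$. In particular, $\fE\colon L^r\to L^{2r'}$ is bounded for $1\leq r\leq p_0$.
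\item \emph{Br\'ezis--Lieb} \cite[Theorem 1.9]{LL01}. If $\{u_n\}$ is bounded in $L^q$ and $u_n\to u$ a.e., then $\|u_n\|_q^q-\|u_n-u\|_q^q\to\|u\|_q^q$.
\item \emph{Radon--Riesz} \cite[Theorem 2.11]{LL01}. If $f_n\wto f$ in $L^p$ and $\|f_n\|_p\to\|f\|_p$, then $f_n\to f$ in $L^p$.
\end{itemize}


\section{Symmetries}\label{S:sym}

The dilations, frequency translations, and modulations generate the group $\fS_p$ of isometries of $L^p(\R^2)$ of the form
\begin{equation}\label{E:S}
Sf(\xi)=c\,e^{iz^0\cdot\Phi(\xi)}(\lambda_1\lambda_2)^{-1/p}f\Big(\frac{\xi_1-\zeta_1}{\lambda_1},\frac{\xi_2-\zeta_2}{\lambda_2}\Big),
\end{equation}
where $|c|=1$, $z^0\in\R^3$, $\zeta\in\R^2$, and $\lambda\in(0,\infty)^2$. (The constants $c$ arise as commutators.) The group operations are continuous in these parameters. A change of variables gives
\begin{equation}\label{E:intertwine}
\fE S=\tilde S\fE,\qquad \tilde Su:=\omega\,(\det L)^{1/q}\,u\circ L,
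\end{equation}
where $\omega$ is a unimodular function and $L$ is the affine map
\[
L(z)=\big(\lambda_1\lambda_2t,\ \lambda_1(x_1+t\zeta_2),\ \lambda_2(x_2+t\zeta_1)\big),\qquad (t,x):=z+z^0,
\]
of determinant $(\lambda_1\lambda_2)^2$. The identity \eqref{E:intertwine} determines $\omega$ and $L$, so $S\mapsto\tilde S$ is a homomorphism into the isometries of $L^q$. The adjoint satisfies
\begin{equation}\label{E:adjoint}
|\tilde S^*g|=(\det L)^{-1/q'}|g|\circ L^{-1}.
\end{equation}

We write $S_n\to\infty$ if the parameters of $S_n$ leave every compact subset of the parameter space. Two sequences $\{S_n\}$, $\{S_n'\}$ are \emph{orthogonal} if $S_n^{-1}S_n'\to\infty$; this relation is symmetric. The next lemma is standard, and holds for every $1<p<\infty$.

\begin{lemma}\label{L:weak}
{\rm(a)} If $\psi\in L^1$, then $\fE\psi(z)\to0$ as $|z|\to\infty$.

{\rm(b)} If $S_n\to\infty$ in $\fS_p$, then $S_nf\wto0$ in $L^p$ for every $f\in L^p$.
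\end{lemma}

\begin{proof}
(a) By density, we may take $\psi=\chi_{I\times J}$ for a tile $I\times J$. Then
\[
|\fE\psi(t,x)|\leq\int_I\min\{|J|,\,2|x_2+t\xi_1|^{-1}\}\,d\xi_1.
\]
This tends to zero as $|t|+|x_2|\to\infty$, because $|\{\xi_1\in I:|x_2+t\xi_1|\leq M\}|$ does for each $M$. The case $|x_1|\to\infty$ is symmetric.

(b) By density, it suffices to show that $\langle S_n\chi_\tau,\chi_{\tau'}\rangle\to0$ for tiles $\tau,\tau'$. If $\tau_n$ is the tile supporting $S_n\chi_\tau$, then
\[
|\langle S_n\chi_\tau,\chi_{\tau'}\rangle|=(\lambda_{n,1}\lambda_{n,2})^{-1/p}|\fE\chi_{\tau_n\cap\tau'}(z^0_n)|\lesssim_{\tau,\tau'}\prod_{i=1}^2\min\{\lambda_{n,i}^{1/p'},\lambda_{n,i}^{-1/p}\}.
\]
Arguing along subsequences, we may therefore assume that $\lambda_n$ converges in $(0,\infty)^2$. If $|\zeta_n|\to\infty$, then $\tau_n\cap\tau'$ is eventually empty. If $\zeta_n$ converges, then $\chi_{\tau_n\cap\tau'}$ converges in $L^1$ and $|z_n^0|\to\infty$, so (a) applies.
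\end{proof}


\section{Frequency localization}\label{S:freq}

The goal of this section is Proposition \ref{P:tile}, which says that a set carrying a large $L^4$ extension has a large intersection with some tile. Throughout the section, $E\subseteq\R^2$ satisfies $0<|E|\leq1$, and
\[
\delta(E):=\sup\{|E\cap\tau|:\tau\text{ is a tile of area }1\}\in(0,1].
\]

\begin{proposition}\label{P:tile}
If $|f|\leq\chi_E$, then $\|\fE f\|_4^4\lesssim\delta(E)^{1/5}$.
\end{proposition}

We deduce this from two lemmas. The first counts the pairs of points of $E$ which span a tile of small area. The second controls the lines which meet $E$ in a large set. For $m\in\R$, let
\[
e_m:=(1,m),\qquad X_m(\xi):=|\{u\in\R:\xi+ue_m\in E\}|.
\]

\begin{lemma}\label{L:pairs}
For $N\geq1$, the set
\[
\Gamma_N:=\{(\xi,\eta)\in E\times E:|\xi_1-\eta_1||\xi_2-\eta_2|\leq N\}
\]
has measure $|\Gamma_N|\lesssim(N\delta(E))^{1/2}$.
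\end{lemma}

\begin{lemma}\label{L:lines}
We have $\displaystyle\int_\R\int_{\R^2}|m|\,X_m(\xi)X_{-m}(\xi)^3\,d\xi\,dm\leq2|E|^3$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:tile}]
In the identity
\[
|\fE f(z)|^2=\iint e^{iz\cdot(\Phi(\eta)-\Phi(\xi))}f(\eta)\overline{f(\xi)}\,d\eta\,d\xi,
\]
substitute $\eta=\xi+ue_m$, so that $d\eta=|u|\,du\,dm$, and then $\xi=(0,b)+se_{-m}$, so that $d\xi=ds\,db$. The vector
\[
\Phi(\eta)-\Phi(\xi)=(u(b+mu),\,u,\,mu)
\]
does not depend on $s$. As a function of $(b,u,m)$, it is injective for $u\neq0$ and has Jacobian $u^2$. Plancherel's theorem therefore gives
\[
\|\fE f\|_4^4=(2\pi)^3\iiint\Big|\int f(\xi+ue_m)\overline{f(\xi)}\,ds\Big|^2db\,du\,dm.
\]
Expanding the square, we bound the triple integral by the measure of the set of $(\xi,m,u,v)\in\R^5$ for which
\[
\xi,\quad \xi+ue_m,\quad \xi+ve_{-m},\quad \xi+ue_m+ve_{-m}
\]
all lie in $E$. This set is invariant under $(m,u,v)\mapsto(-m,v,u)$, so we lose only a factor $2$ by requiring $|v|\leq|u|$. Discarding the fourth point and integrating in $v$,
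\begin{equation}\label{E:three}
\|\fE f\|_4^4\lesssim\iiint\chi_E(\xi)\chi_E(\xi+ue_m)\min\{|u|,X_{-m}(\xi)\}\,du\,dm\,d\xi.
\end{equation}

For $K\geq1$ and $X\geq0$,
\begin{equation}\label{E:split}
\min\{|u|,X\}\leq|u|\chi_{\{|m|u^2\leq K^3\}}+K^{-1}|u|+K^{-1}|m|X^3.
\end{equation}
Indeed, if $|m|u^2>K^3$ and $X>K^{-1}|u|$, then $|m|X^2>K$, and the last term exceeds $X$. Insert \eqref{E:split} into \eqref{E:three}. Since $|u|\,du\,dm=d\eta$, the first two terms contribute $|\Gamma_{K^3}|$ and $K^{-1}|E|^2$. In the third, the integral in $u$ produces $X_m(\xi)$. By Lemmas \ref{L:pairs} and \ref{L:lines},
\[
\|\fE f\|_4^4\lesssim(K^3\delta(E))^{1/2}+K^{-1},
\]
and we take $K=\delta(E)^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:pairs}]
For $s>0$, let $\tau(s):=[-2s,2s]\times[-2N/s,2N/s]$. This tile has area $16N$, so each of its translates meets $E$ in measure at most $17N\delta(E)$.

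By Cauchy--Schwarz and $|E|\leq1$, the quantity $|\Gamma_N|^2$ is at most the measure of the set of triples $(\xi,\xi',\eta)\in E^3$ with $(\xi,\eta),(\xi',\eta)\in\Gamma_N$. Put $d:=|\xi_1-\eta_1|$ and $d':=|\xi_1'-\eta_1|$. By symmetry, it suffices to consider the triples with $0<d'\leq d$.
\begin{itemize}
\item If $d'\geq d/2$, then $|\xi_2'-\eta_2|\leq 2N/d$, so $\xi'\in\eta+\tau(d)$.
\item If $d'<d/2$, then $s:=|\xi_1-\xi_1'|$ lies in $[d/2,2d]$. Hence $|\eta_1-\xi_1|\leq2s$ and $|\eta_2-\xi_2|\leq 2N/s$, so $\eta\in\xi+\tau(s)$.
\end{itemize}
In either case, one of the three points lies in a tile of area $16N$ determined by the other two. By Fubini's theorem, $|\Gamma_N|^2\lesssim N\delta(E)|E|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:lines}]
Let $Y(m,b):=|\{s:(s,b+ms)\in E\}|$. We first prove the classical $L^3$ bound for this Radon transform \cite{OS82}, using Drury's change of variables \cite{Dr84}. Any $A\subseteq\R$ satisfies $\int_A|s-s'|\,ds\geq|A|^2/4$ for every $s'$, and so $|A|^3\leq4\int_A\int_A|s-s'|\,ds\,ds'$. The map $(m,b)\mapsto(b+ms,b+ms')$ has Jacobian $|s-s'|$. Hence
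\[
\iint Y^3\,db\,dm\leq4\int_{\R^4}\chi_E(s,b+ms)\chi_E(s',b+ms')|s-s'|\,db\,dm\,ds\,ds'=4|E|^2.
\]
Now $X_{\pm m}(\xi)=Y(\pm m,\xi_2\mp m\xi_1)$, and $\xi\mapsto(\xi_2-m\xi_1,\xi_2+m\xi_1)$ has Jacobian $2|m|$. Since $\int Y(m,b)\,db=|E|$, it follows that for $m\neq0$,
\[
\int|m|\,X_m(\xi)X_{-m}(\xi)^3\,d\xi=\frac{|E|}2\int Y(-m,b)^3\,db.
\]
Integrating in $m$ proves the lemma.
\end{proof}


\section{Range and spatial localization}\label{S:space}

In this section we prove Proposition \ref{P:inverse}: a function which correlates with an extension has substantial mass on the unit ball, after a symmetry. For $g\in L^{q'}(\R^3)$, define
\[
\|g\|_*:=\sup_{S\in\fS_p}\int_B|\tilde S^*g|,
\]
which is finite by H\"older's inequality.

\begin{proposition}\label{P:inverse}
If $\|f\|_p\leq1$, $\|g\|_{q'}\leq1$, and $|\langle\fE f,g\rangle|\geq\eps>0$, then $\|g\|_*\gtrsim_\eps1$.
\end{proposition}

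The hypotheses and the conclusion are unchanged by the replacement
\begin{equation}\label{E:replace}
(f,g)\mapsto(S^{-1}f,\tilde S^*g),\qquad S\in\fS_p.
\end{equation}
The following lemma uses this freedom to fix the scale.

\begin{lemma}\label{L:range}
Let $f$ and $g$ be as in Proposition \ref{P:inverse}. After a replacement \eqref{E:replace}, there are a set $E_0\subseteq\R^2$ with $|E_0|\leq1$ and a function $G$ with $|G|\leq|g|$ such that
\[
\|G\|_1+\|G\|_\infty\lesssim_\eps1\qquad\text{and}\qquad\int_{E_0}|\fE^*G|\gtrsim_\eps1.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:inverse}]
Take $E_0$ and $G$ from Lemma \ref{L:range}, and set
\[
h:=\fE^*G,\qquad \alpha:=\frac12\int_{E_0}|h|\gtrsim_\eps1,\qquad E:=E_0\cap\{|h|\geq\alpha\}.
\]
Since $|E_0|\leq1$, we have $\int_E|h|\geq\alpha$. By H\"older's inequality and Proposition \ref{P:tile},
\[
\alpha\leq\int_E|h|=\big\langle\fE(\chi_Eh/|h|),G\big\rangle\lesssim\delta(E)^{1/20}\|G\|_{4/3}.
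\]
Thus some tile $\tau$ of area $1$ satisfies $|E\cap\tau|\gtrsim_\eps1$, and hence $\int_\tau|h|^2\gtrsim_\eps1$. Symmetries with $\lambda_1\lambda_2=1$ preserve all Lebesgue norms of $G$, and $\fE^*\tilde S^*=S^*\fE^*$. After another replacement, we may therefore assume that $\tau=[0,1]^2$. For every $R>0$,
\begin{align*}
1\lesssim_\eps\int_\tau|\fE^*G|^2&=\iint\fE\chi_\tau(z'-z)\,G(z)\overline{G(z')}\,dz\,dz'\\
&\leq\|G\|_1^2\sup_{|z|\geq R}|\fE\chi_\tau(z)|+\|G\|_1\sup_{z'}\int_{z'+RB}|G|.
\end{align*}
By Lemma \ref{L:weak}(a), the first term can be absorbed on the left for some $R\lesssim_\eps1$. So $|G|$ has integral $\gtrsim_\eps1$ over some ball of radius $R$, and hence over some ball of radius $1$. Since $|G|\leq|g|$, and modulations act on $g$ by translation, $\|g\|_*\gtrsim_\eps1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:range}]
For $j,k\in\Z$, let $f_j$ and $g_k$ be the restrictions of $f$ and $g$ to
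\[
E_j:=\{2^j\leq|f|^p<2^{j+1}\}\qquad\text{and}\qquad\Omega_k:=\{4^{-k}\leq|g|^{q'}<4^{1-k}\}.
\]
The numbers $a_j:=2^j|E_j|$ and $b_k:=4^{-k}|\Omega_k|$ satisfy $\sum a_j\leq1$ and $\sum b_k\leq1$. Fix $\gamma>0$ so small that the exponents defined by $1/p_\pm=1/p\pm\gamma$ lie in $(1,p_0)$, and let $q_\pm:=2p_\pm'$. Then $1/q_\pm'=1/q'\pm\gamma/2$, so
\[
\|f_j\|_{p_\pm}\lesssim2^{\mp\gamma j}a_j^{1/p_\pm},\qquad\|g_k\|_{q_\pm'}\lesssim2^{\pm\gamma k}b_k^{1/q_\pm'}.
\]
Moreover,
\[
\frac1{p_\pm}+\frac1{q_\pm'}=\frac12+\frac3{2p_\pm}\geq\kappa:=\frac12+\frac3{2p_0}>1.
\]
Using the better of the two bounds $\fE\colon L^{p_\pm}\to L^{q_\pm}$, we get
\begin{equation}\label{E:cjk}
c_{jk}:=|\langle\fE f_j,g_k\rangle|\lesssim2^{-\gamma|j-k|}\max\{a_j,b_k\}^\kappa.
\end{equation}
Consequently $\sum_{j,k}c_{jk}^{1/\kappa}\lesssim\sum_{j,k}2^{-\gamma|j-k|/\kappa}(a_j+b_k)\lesssim1$, and so
\[
\eps\leq\sum_{j,k}c_{jk}\lesssim\sup_{j,k}c_{jk}^{1-1/\kappa}.
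\]
Choose $j,k$ with $c_{jk}\gtrsim_\eps1$. By \eqref{E:cjk}, $|j-k|\lesssim_\eps1$. A replacement \eqref{E:replace} with $\lambda_1\lambda_2=2^{-j}$ multiplies the values of $|f|^p$ by $2^{-j}$ and those of $|g|^{q'}$ by $4^j$. It thus turns $(j,k)$ into $(0,k-j)$, and we may assume that $j=0$ and $|k|\lesssim_\eps1$. Since $|f_0|\leq2\chi_{E_0}$, the set $E_0$ and the function $G:=g_k$ are as required.
\end{proof}


\section{Profile decomposition}\label{S:profiles}

Theorem \ref{T:main} will follow from the next proposition, which accounts for the whole extension of a bounded sequence by weak limits. Call $\phi\in L^p$ a \emph{profile} of $\{f_n\}$ if $S_kf_{n_k}\wto\phi$ for some subsequence $\{f_{n_k}\}$ and some $S_k\in\fS_p$.

\begin{proposition}\label{P:profiles}
Suppose that $\|f_n\|_p\leq1$ and $\|\fE f_n\|_q\to A$. Then there is a finite or countable family $\{\phi^j\}$ of profiles of $\{f_n\}$ such that
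\[
\sum_j\|\phi^j\|_p^{\tilde p}\leq1\qquad\text{and}\qquad\sum_j\|\fE\phi^j\|_q^q=A^q.
\]
\end{proposition}

The proof uses the local compactness of $\fE$ and a substitute for Bessel's inequality.

\begin{lemma}\label{L:local}
If $h_n\wto h$ in $L^p$, then $\fE h_n\to\fE h$ in $L^{q-1}(D)$ for every ball $D\subset\R^3$.
\end{lemma}

\begin{lemma}\label{L:bessel}
Let $\|f_n\|_p\leq1$, let $\{S_n^1\},\dots,\{S_n^J\}$ be pairwise orthogonal, and suppose that $(S_n^j)^{-1}f_n\wto\phi^j$ for each $j$. Then $\sum_{j=1}^J\|\phi^j\|_p^{\tilde p}\leq1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:profiles}]
We argue by induction, passing to a further subsequence at each stage. Suppose that, for some $J\geq0$, we have pairwise orthogonal sequences $\{S_n^j\}$, $1\leq j\leq J$, such that $(S_n^j)^{-1}f_n\wto\phi^j$ and such that $r_n:=f_n-\sum_{j\leq J}S_n^j\phi^j$ satisfies
\begin{equation}\label{E:induct}
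\|\fE r_n\|_q\to\eps_J,\qquad \eps_J^q=A^q-\sum_{j\leq J}\|\fE\phi^j\|_q^q.
\end{equation}
For $J=0$ this is our hypothesis. If $\eps_J=0$, we stop. Otherwise we construct $\phi^{J+1}$ as follows.

By orthogonality and Lemma \ref{L:weak}(b),
\begin{equation}\label{E:old}
(S_n^j)^{-1}r_n\wto0,\qquad 1\leq j\leq J.
\end{equation}
For large $n$, let
\[
g_n:=\|\fE r_n\|_q^{1-q}\,|\fE r_n|^{q-2}\fE r_n,
\]
so that $\|g_n\|_{q'}=1$ and $\langle\fE r_n,g_n\rangle\to\eps_J$. By \eqref{E:intertwine} and \eqref{E:adjoint}, we have $|\tilde S^*g_n|=\|\fE r_n\|_q^{1-q}|\fE S^{-1}r_n|^{q-1}$ for every $S\in\fS_p$. Hence, by Lemma \ref{L:local}, for any symmetries $S_n$ and any ball $D$,
\begin{equation}\label{E:mass}
S_n^{-1}r_n\wto\phi\quad\Longrightarrow\quad\int_D|\tilde S_n^*g_n|\to\eps_J^{1-q}\int_D|\fE\phi|^{q-1}.
\end{equation}
In view of \eqref{E:old}, the functions $(\tilde S_n^j)^*g_n$ tend to zero in $L^1_{\rm loc}$. Being bounded in $L^{q'}$, they also tend to zero weakly in $L^{q'}$. Therefore
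\[
\langle\fE f_n,g_n\rangle=\langle\fE r_n,g_n\rangle+\sum_{j\leq J}\langle\fE\phi^j,(\tilde S_n^j)^*g_n\rangle\to\eps_J.
\]
We may thus apply Proposition \ref{P:inverse} to the pair $(f_n,g_n)$, whose norms are at most $1$ regardless of $J$.

Choose $S_n$ with $\int_B|\tilde S_n^*g_n|\geq\frac12\|g_n\|_*$, and pass to a subsequence along which $S_n^{-1}r_n$ has a weak limit $\phi$. Proposition \ref{P:inverse}, \eqref{E:mass}, and H\"older's inequality give
\begin{equation}\label{E:gain}
\|\fE\phi\|_q\gtrsim_\eps1\qquad\text{whenever }0<\eps\leq\eps_J,
\end{equation}
with a constant independent of $J$. In particular, $\phi\neq0$.

The sequence $\{S_n\}$ is orthogonal to each $\{S_n^j\}$. Otherwise, along a subsequence, the parameters of $U_n:=S_n^{-1}S_n^j$ would converge, and so $U_n^*$ would converge strongly on $L^{p'}$. Then $S_n^{-1}r_n=U_n(S_n^j)^{-1}r_n\wto0$ by \eqref{E:old}, contradicting $\phi\neq0$. Lemma \ref{L:weak}(b) now shows that $S_n^{-1}f_n\wto\phi$. By Lemma \ref{L:local}, we may also assume that $\fE S_n^{-1}r_n\to\fE\phi$ a.e., and the Br\'ezis--Lieb lemma yields
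\[
\|\fE(r_n-S_n\phi)\|_q^q=\|\fE S_n^{-1}r_n-\fE\phi\|_q^q\to\eps_J^q-\|\fE\phi\|_q^q.
\]
Setting $S_n^{J+1}:=S_n$ and $\phi^{J+1}:=\phi$ completes the inductive step.

If the process never stops, then $\eps_J\searrow0$, since otherwise \eqref{E:gain} would make the sums in \eqref{E:induct} unbounded. In either case $\sum_j\|\fE\phi^j\|_q^q=A^q$. The remaining inequality follows by applying Lemma \ref{L:bessel} at each stage.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:local}]
Since $\{\fE h_n\}$ is bounded in $L^q$, it suffices to prove convergence in $L^1(D)$. Let $Q_R:=[-R,R]^2$. For fixed $R$, weak convergence gives $\fE(h_n\chi_{Q_R})\to\fE(h\chi_{Q_R})$ pointwise and boundedly. So it is enough to show that the operator $T_R\psi:=\fE(\psi\chi_{\R^2\setminus Q_R})$ satisfies
\begin{equation}\label{E:tail}
\|T_R\|_{L^p\to L^1(D)}\to0\qquad\text{as }R\to\infty.
\end{equation}
If $\psi\in L^1\cap L^2$ is supported in $\{|\xi_2|\geq R\}$, then the substitution $\xi\mapsto(\xi_1\xi_2,\xi_2)$ and Plancherel's theorem give the local smoothing estimate
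\[
\iint|\fE\psi(t,x_1,x_2)|^2\,dt\,dx_2=(2\pi)^2\int\frac{|\psi(\xi)|^2}{|\xi_2|}\,d\xi\lesssim R^{-1}\|\psi\|_2^2
\]
for every $x_1$. The same holds with the coordinates exchanged. Thus $\|T_R\|_{L^2\to L^1(D)}\lesssim_DR^{-1/2}$. Also, $T_R$ is bounded from $L^1$ and from $L^{p_0}$ into $L^1(D)$, uniformly in $R$. Interpolating with $L^1$ if $p\leq2$, and with $L^{p_0}$ if $p>2$, we obtain \eqref{E:tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bessel}]
Fix finitely many disjoint squares $Q\subset\R^2$, and define
\[
Ph:=\sum_Q|Q|^{-1}\langle h,\chi_Q\rangle\chi_Q,\qquad P_n^j:=S_n^jP(S_n^j)^{-1},\qquad\Pi_nh:=(P_n^jh)_{j=1}^J.
\]
The operator $P_n^j$ does not change if the exponent $p$ in \eqref{E:S} is replaced by any other. It is therefore a contraction on $L^1$ and on $L^\infty$, and an orthogonal projection on $L^2$. Normalizing the symmetries in $L^2$, we find for $j\neq k$ that
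\[
\|P_n^jP_n^k\|_{L^2\to L^2}=\|P(S_n^j)^{-1}S_n^kP\|_{L^2\to L^2}\to0,
\]
by Lemma \ref{L:weak}(b) for $\fS_2$ and because $P$ has finite rank. So the self-adjoint operator $M_n:=\sum_jP_n^j$ on $L^2$ satisfies $\|M_n\|^2=\|M_n^2\|\leq\|M_n\|+o(1)$, whence $\|M_n\|\leq1+o(1)$. Since $\sum_j\|P_n^jh\|_2^2=\langle M_nh,h\rangle$, we conclude that $\Pi_n$ has norm at most $1+o(1)$ as a map
\[
L^1\to\ell^\infty(L^1),\qquad L^2\to\ell^2(L^2),\qquad L^\infty\to\ell^\infty(L^\infty).
\]
By Riesz--Thorin, the same is true of $\Pi_n\colon L^p\to\ell^{\tilde p}(L^p)$. Returning to the $L^p$ normalization, we have $\|P_n^jf_n\|_p=\|P(S_n^j)^{-1}f_n\|_p\to\|P\phi^j\|_p$. Hence $\sum_j\|P\phi^j\|_p^{\tilde p}\leq1$. Finally, let the squares run through finer and finer grids exhausting $\R^2$, so that $P\phi^j\to\phi^j$ in $L^p$.
\end{proof}

It remains to apply Proposition \ref{P:profiles} to a maximizing sequence.

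\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\{\phi^j\}$ be the profiles given by Proposition \ref{P:profiles}, with $A={\bf A}_p>0$. Since $\sum_j\|\phi^j\|_p^{\tilde p}\leq1$, one of them, say $f$, has the largest norm, and $\|f\|_p\leq1$. As $q>\tilde p$,
\[
{\bf A}_p^q=\sum_j\|\fE\phi^j\|_q^q\leq{\bf A}_p^q\sum_j\|\phi^j\|_p^q\leq{\bf A}_p^q\,\|f\|_p^{q-\tilde p}.
\]
Thus $\|f\|_p=1$. By the definition of a profile, $f$ is the weak limit of unit vectors $S_kf_{n_k}$, so the convergence is strong by the Radon--Riesz theorem. Therefore $\|\fE f\|_q=\lim_k\|\fE f_{n_k}\|_q={\bf A}_p$.
\end{proof}


\end{document}
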